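# A short proof of the localized Erdős–Gallai theorem for hypergraphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zhao and Zhang proved a localized Erdős–Gallai theorem for Berge paths in uniform hypergraphs and determined when equality holds. We give a short, self-contained proof of the whole theorem. It rests on two counting lemmas about the ends of a path.

## 1. Introduction

Fix $r\ge3$. An *$r$-graph* is a finite simple $r$-uniform hypergraph. A (Berge) *path* of length $k$ is a sequence $P=v_0e_1v_1\dots e_kv_k$ of distinct vertices and distinct edges with $v_{i-1},v_i\in e_i$. Its *ends* are $v_0$ and $v_k$. We write $V(P)=\{v_0,\dots,v_k\}$ and $E(P)=\{e_1,\dots,e_k\}$. A *cycle* of length $k\ge2$ is defined in the same way, except that $v_k=v_0$.

For an edge $e$ of an $r$-graph $H$, let $p_H(e)$ be the greatest length of a path using $e$. Put

$$
f(k)=\begin{cases}1/r,&k=1,\\ k/(r+1),&1<k<r,\\ \frac1r\binom{k}{r-1},&k\ge r,\end{cases}
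\qquad\qquad
w(H)=\sum_{e\in E(H)}\frac1{f(p_H(e))}.
$$

**Theorem (Zhao and Zhang [8]).** *Every $r$-graph $H$ on $n$ vertices satisfies $w(H)\le n$. Equality holds if and only if each component of $H$*

1. *is complete and has at least $r$ vertices, or*
2. *has $r+1$ vertices and between $2$ and $r-1$ edges.*

The list in [8] also allows one edge on $r+1$ vertices. That case is vacuous, since such an $r$-graph is not connected.

### Previous results

The theorem implies that an $r$-graph with no path longer than $k$ has at most $f(k)n$ edges. This analogue of the Erdős–Gallai theorem [3] is due to Győri, Katona and Lemons [4] for $k\ne r$, and to Davoodi, Győri, Methuku and Tompkins [2] for $k=r$. The exact extremal numbers for all $n$ were found by Győri, Lemons, Salia and Zamora [5] and by Cheng, Gerbner, Hama Karim, Miao and Zhou [1].

The localized theorem for graphs is due to Malec and Tompkins [7]. Li and Ning [6] deduced it in a few lines from a theorem on weighted graphs.

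For hypergraphs, the only proof of the localized theorem that I know is the original one [8]. It splits according to the length $k$ of a longest path.

- For $k\le r$ it uses a further extremal choice of the path, two recursively defined sequences of sets, and three levels of cases.
- For $k>r$ it proves a Pósa-type rotation lemma, applies it twice, and treats $(r,k)=(3,4)$ and $(3,5)$ separately.
- For equality it imports a lemma from [5] on long paths between prescribed vertices.

### What is new

The contribution is a simpler proof, which needs none of those ingredients and quotes no outside result.

- Lemma 2 replaces the analysis for $k\le r$ by one inequality added to its mirror image. The idea is to reroute the path only at vertices that can *never* be ends. The sets to be counted are then automatically disjoint.
- Lemma 3 replaces the rotation lemma and the exceptional pairs $(r,k)$. We show that a known degree estimate cannot be tight at both ends in the critical case. This saves one edge, which is enough for all $r$ and $k$.
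- The equality case comes from the same induction as the inequality, by carrying along the assertion that every vertex is an end of a longest path of its component.

Several ideas are borrowed, and all are proved here. The induction by deleting ends of longest paths follows [4, 7, 8], and Lemma 1 and Case 1 of Section 5 are standard. The two rerouting moves in Lemma 2 come from [5] and are also used in [1, 8]. The estimate (5), and the observation that two ends suffice in Case 3 when $k>r$, appear in [1], which builds on [4].

## 2. Preliminaries

The function $f$ is strictly increasing on the positive integers, and

$$
\frac{k}{f(k)}=r\ \text{ if } k\in\{1,r\},\qquad
\frac{k}{f(k)}=r+1\ \text{ if } 1<k<r,\qquad
\frac{k}{f(k)}\le2\ \text{ if } k>r. \tag{1}
$$

The last part holds because $\binom{k}{r-1}\ge\binom k2\ge kr/2$ for $k>r$. We also need

$$
f(k)\ge k-r+1\qquad\text{for } k\ge r, \tag{2}
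$$

$$
f(k)\ge k-a-1+\binom a{r-1}\qquad\text{for integers } a \text{ with } r-1\le a\le k/2. \tag{3}
$$

For $k\ge r$ we have $f(k+1)-f(k)=\frac1r\binom k{r-2}\ge1$. Since $f(r)=1$, this gives (2). It also reduces (3) to the case $k=2a$, which reads

$$\binom{2a}{r-1}\ge r\binom a{r-1}+r(a-1).$$

For $r=3$, the left side minus the right side is $(a-2)(a-3)/2\ge0$. For $r\ge4$, split $2a$ points into $a$ pairs. Among the $(r-1)$-subsets, $2^{r-1}\binom a{r-1}\ge r\binom a{r-1}$ contain no pair, and $2^{r-3}a\binom{a-1}{r-3}\ge2a(r-2)\ge ra$ contain exactly one pair. This proves (3).

An edge not in $E(P)$ is called *spare* for the path $P$.

**Lemma 1.** *Let $P=v_0e_1\dots e_kv_k$ be a longest path in $H$, and let $e$ be an edge containing an end of $P$. Then $p_H(e)=k$, and if $e$ is spare then $e\subseteq V(P)$.*

*Proof.* We may assume that $e$ is spare and contains $v_0$. A vertex of $e$ outside $V(P)$ would extend $P$, so $e\subseteq V(P)$. Choose $v_i\in e$ with $i\ge1$. The path $v_{i-1}e_{i-1}\dots v_0\,e\,v_i\dots v_k$ has length $k$ and uses $e$. ∎

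## 3. Short paths have many ends

**Lemma 2.** *Let $P=v_0e_1\dots e_kv_k$ be a path in an $r$-graph, with $1\le k\le r$. Let $S$ be the set of all ends of paths with edge set $E(P)$. Then $|S|\ge r$, and $|S|\ge r+1$ if $1<k<r$.*

*Proof.* By a *semi-path* we mean a sequence $u_1g_1u_2g_2\dots u_kg_k$ of distinct vertices $u_i$ and all the edges $g_i$ of $P$, in which consecutive terms are incident.

The first vertex of a semi-path lies in $S$. Indeed, if $g_k$ has a vertex outside $U=\{u_1,\dots,u_k\}$, we append it and obtain a path. Otherwise $k=r$ and $g_k=U$. Then $g_1\ne g_k$ has a vertex outside $U$, which we append to $u_1g_ku_k\dots u_2g_1$.

Let $W=\{v_1,\dots,v_{k-1}\}$ and $X_i=e_i\setminus W$, so that $|X_i|\ge r-k+1$. Every vertex of $X_1\cup X_k$ starts a semi-path running along $P$, so $X_1\cup X_k\subseteq S$. In particular,

$$e_1\setminus S=\{v_i:i\in I\}\quad\text{for some } I\subseteq\{1,\dots,k-1\}.$$

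We claim that *the sets $X_i$ with $i\in I\cup\{k\}$ are pairwise disjoint subsets of $S$.* If $i\in I$ and $x\in X_i$, then

$$x\ \ (e_iv_{i-1}\dots v_1e_1)\ \ (v_ie_{i+1}\dots v_{k-1}e_k)$$

is a semi-path, so $x\in S$. If $i<j$ belong to $I\cup\{k\}$ and $x\in X_i\cap X_j$, then

$$(v_ie_{i+1}\dots v_{j-1}e_j)\ \ x\ \ (e_iv_{i-1}\dots v_1e_1)\ \ (v_je_{j+1}\dots v_{k-1}e_k)$$

is a semi-path, where the last bracket is empty if $j=k$. This gives $v_i\in S$, contrary to $i\in I$. The claim follows.

These sets avoid $W$, and $S$ also contains $r-|X_1|-|I|$ vertices of $e_1\cap W$. Hence

$$
\begin{aligned}
|S|&\ge (r-|X_1|-|I|)+|X_k|+(r-k+1)|I|\\
&=r-|X_1|+|X_k|+(r-k)\,|e_1\setminus S|.
\end{aligned}
$$

Adding the same inequality for the reversed path gives

$$
2|S|\ge 2r+(r-k)\bigl(|e_1\setminus S|+|e_k\setminus S|\bigr). \tag{4}
$$

Thus $|S|\ge r$. If $|S|=r$ and $k<r$, then (4) forces $e_1=S=e_k$, so $k=1$. ∎

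## 4. A spare edge forces an end of small degree

Write $d(v)$ for the number of edges containing $v$, and $[k]=\{1,\dots,k\}$.

**Lemma 3.** *Let $P=v_0e_1\dots e_kv_k$ be a longest path in an $r$-graph with no cycle of length $k+1$. If some spare edge contains an end of $P$, then $\min\{d(v_0),d(v_k)\}\le f(k)$.*

*Proof.* Define four subsets of $[k]$:

$$
\begin{aligned}
A&=\{i:\text{some spare edge contains } v_0\text{ and }v_i\}, & A'&=\{i:v_0\in e_i\},\\
B&=\{i:\text{some spare edge contains } v_{i-1}\text{ and }v_k\}, & B'&=\{i:v_k\in e_i\}.
\end{aligned}
$$

No spare edge contains both ends, as it would close a cycle of length $k+1$. Moreover,

$$A\cap B=A\cap B'=A'\cap B=\emptyset.$$

Indeed, an index $i$ in one of these intersections would give a cycle
$v_0e_1\dots v_{i-1}\,g\,v_ke_k\dots v_i\,h\,v_0$
of length $k+1$, where $g$ and $h$ are distinct and each is spare or equal to $e_i$.

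Put $a=|A|$ and $b=|B|$. Then $a+b\le k$, $|A'|\le k-b$ and $|B'|\le k-a$. By Lemma 1, spare edges containing an end lie inside $V(P)$. Counting path edges and spare edges separately, we get

$$
d(v_0)\le k-b+\binom a{r-1},\qquad d(v_k)\le k-a+\binom b{r-1}. \tag{5}
$$

By symmetry assume $a\le b$. Each of $a,b$ is either $0$ or at least $r-1$, and by hypothesis $b\ge r-1$. Since $1\notin B$, we have $k\ge r$. If $a=0$, then $d(v_0)\le k-r+1\le f(k)$ by (2).

So let $r-1\le a\le k/2$, and suppose that both degrees exceed $f(k)$. By (3), both are at least $k-a+\binom a{r-1}$. Hence $a=b$ and both bounds in (5) are attained. It follows that $A'=[k]\setminus B$, that $B'=[k]\setminus A$, and that every set consisting of $v_0$ and $r-1$ vertices $v_i$ with $i\in A$ is a spare edge.

Let $i=\min A$, and let $h$ be a spare edge containing $v_0$ and $v_i$.

If $i>1$, then $1\in B'$ and $i\in A'$, that is, $v_k\in e_1$ and $v_0\in e_i$. This gives the cycle

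$$v_1e_2\dots v_{i-1}\,e_i\,v_0\,h\,v_ie_{i+1}\dots v_k\,e_1\,v_1 .$$

If $i=1$, note that $e_1$ is not spare, so it contains some $v_j$ with $j\in[k]\setminus A=B'$. Then $j\ge2$ and $v_k\in e_j$, which gives the cycle

$$v_0\,h\,v_1e_2\dots v_{j-1}\,e_j\,v_ke_k\dots v_j\,e_1\,v_0 .$$

Both cycles have length $k+1$, a contradiction. ∎

## 5. Proof of the theorem

The quantity $w$ is additive over components. A single edge has $w=r$. An $r$-graph of type 2 with $m$ edges has $w\ge m/f(m)=r+1$. A complete $r$-graph on $n>r$ vertices has $w\ge\binom nr/f(n-1)=n$. So it suffices to prove the following statement, which we do by induction on $n$.

> We have $w(H)\le n$. If $w(H)=n$, then every component is of type 1 or 2, and every vertex is an end of a longest path of its component.

This is trivial if $H$ has no edges, and by additivity we may assume that $H$ is connected. Let $k\ge1$ be the length of a longest path. Call a vertex *terminal* if it is an end of some longest path, and let $m(S)$ be the number of edges meeting a vertex set $S$.

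### A set to delete

We find a nonempty set $S$ of terminal vertices with

$$m(S)\le f(k)\,|S|. \tag{6}$$

*Case 1: $H$ has a cycle $C$ of length $k+1$.* Let $e$ be any edge meeting $V(C)$. If $e$ is an edge of $C$, remove it from $C$. Otherwise remove an edge that follows a vertex of $e$ on $C$. What remains is a longest path with vertex set $V(C)$, for which $e$ is spare and contains an end. So $e\subseteq V(C)$ by Lemma 1.

By connectivity $V(C)=V(H)$, so $n=k+1$ and all vertices are terminal. Since $H$ has at least two edges, $n\ge r+1$ and thus $k\ge r$. Take $S=V(H)$. Then $m(S)\le\binom{k+1}r=f(k)|S|$.

*Case 2: there is no such cycle, and some longest path has a spare edge containing one of its ends.* By Lemma 3, we can take $S$ to be a single terminal vertex.

*Case 3: no longest path has a spare edge containing one of its ends.* Fix a longest path $P$, and let $S$ be the set of ends of paths with edge set $E(P)$. Only edges of $P$ meet $S$. We also have $|S|\ge k/f(k)$ by (1), using Lemma 2 if $k\le r$ and $|S|\ge2$ if $k>r$. Thus

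$$m(S)\le k\le f(k)\,|S|. \tag{7}$$

### The inequality

Let $H'$ be obtained from $H$ by deleting $S$ and all edges meeting it. By Lemma 1, each deleted edge has $p_H(e)=k$. Each remaining edge has $p_H(e)\ge p_{H'}(e)$. By (6) and induction,

$$
w(H)\le\frac{m(S)}{f(k)}+w(H')\le|S|+(n-|S|)=n. \tag{8}
$$

### Equality

Suppose that $w(H)=n$. Then $m(S)=f(k)|S|$ and $w(H')=n-|S|$.

If $S\ne V(H)$, then by connectivity some edge $e$ contains vertices $u\in S$ and $v\notin S$. By induction, $v$ starts a longest path $Q$ of its component in $H'$, and $Q$ has at least one edge. The path $u\,e\,Q$ is longer, so $p_H(g)>p_{H'}(g)$ for every edge $g$ of $Q$. This makes the first inequality in (8) strict, a contradiction.

Hence $S=V(H)$. So every vertex is terminal, and $|E(H)|=f(k)n$. It remains to identify $H$.

- In Case 1, $|E(H)|=\binom nr$, so $H$ is complete.
- Case 2 cannot occur, since there $|S|=1<n$.
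- In Case 3, (7) gives $|E(H)|=k$ and $n=k/f(k)$. If $k=1$, then $H$ is a single edge. Otherwise $H$ has at least two edges, so $n\ge r+1$. By (1), this forces $n=r+1$ and $2\le k\le r-1$, so $H$ is of type 2.

This completes the induction and the proof. ∎
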